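\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TA}{\mathbb{A}}
\newcommand{\TB}{\mathbb{B}}
\newcommand{\po}{\mathscr{P}}
\newcommand{\haut}{\operatorname{ht}}
\newcommand{\NC}{\mathsf{NC}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{On arbors of types $\TA$ and $\TB$ and the cycle lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Chapoton found closed formulas for the Zeta polynomials and
  $M$-triangles of two families of posets of integer words. He deduced
  that the posets of arbors of types $\TA$ and $\TB$ are transmuted
  partners of the lattices of noncrossing partitions. We give a short
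  proof of these results, for all values of the parameters. Both
  invariants of both families are read from one application of the
  cycle lemma, and transmutation comes from the change of variable
  $z=w/(1+w)$.
\end{abstract}

\section*{Introduction}

An \textit{arbor} is a rooted tree whose vertices are the blocks of a
partition of a finite set. In~\cite{Cha25}, Chapoton attached to each
arbor $t$ a graded poset $P_t$. He called two posets
\textit{transmuted partners} when their Zeta polynomials are equal and
their $M$-triangles are exchanged by a certain birational involution.
The central result of that article is that the posets of arbors of
types $\TA$ and $\TB$ are transmuted partners of the noncrossing
partition lattices of the same types. It rests on closed formulas for
the Zeta polynomials and $M$-triangles of two larger families of
posets. The present article gives a simpler proof of the formulas and
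of the partnership.

In Section~\ref{sec:notation}, the two families are merged into one,
type $\TB$ being the case of slope zero. We give each word a weight
which is a product over its letters, and compute the total weight by
rotating the words.

In Section~\ref{sec:invariants}, two choices of weight give the Zeta
polynomial and the $M$-triangle (Theorems~\ref{thm:zeta}
and~\ref{thm:M}). Nothing is quoted up to this point, except the
Möbius function of a product of total orders.

In Section~\ref{sec:transmutation}, a change of variable gives the
partnership (Theorem~\ref{thm:partners}). All that we need to know about
noncrossing partitions is the classical count of their chains by
ranks, due to Edelman and Reiner. Section~\ref{sec:fuss}, which is a
complement, extends the result to $d$-divisible noncrossing partitions.

\subsection*{Motivation}

The proofs in~\cite{Cha25} verify the formulas by induction. In type
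$\TA$, the Zeta polynomial takes four lemmas and the Chu--Vandermonde
identity. The $M$-triangle takes another induction and two
hypergeometric summation lemmas, one of which relies on computer
algebra. Type $\TB$ is treated separately. The partnership is then
obtained from the $F$-triangles of cluster complexes, the $F=M$
theorem~\cite{Ath07} and the self-duality of noncrossing partitions.

Our aim is to derive the formulas instead of verifying them, and to
see why transmutation appears. We use no recurrence between posets, no
hypergeometric series, no cluster complex and no self-duality.

\subsection*{Further remarks}

The tools are all known. The cycle lemma is due to Dvoretzky and
Motzkin~\cite{DM47}, and its use with multiplicative weights goes back
to Raney's proof of Lagrange inversion~\cite{Ran60}.
Bansal~\cite[\S 3.4]{Ban26} applies it to count the words of type
$\TA$ by height, in the study of another partial order. The two sums
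in Lemma~\ref{lem:weights} occur, in other notation, in~\cite{AC26}
for the Zeta polynomial and in~\cite{Cha25} for the $M$-triangle. The
idea of getting the $M$-triangle of noncrossing partitions from their
chains, by setting the length to $-1$, is taken from
Krattenthaler~\cite{Kra06}. The change of variable is Euler's
transformation of series. Our contribution is to combine them.

The Zeta polynomial of an arbor of type $\TA$ can also be obtained
from Ehrhart--Zeta duality, now a theorem~\cite{Ath26,AC26}, and the
Ehrhart polynomial found by Pitman and Stanley~\cite{PS02}. That route
does not give the $M$-triangle, and for transmutation~\cite{AC26}
refers back to~\cite{Cha25}.

\section{Notations and basic properties}\label{sec:notation}

Words $a=(a_1,\ldots,a_N)$ in $\NN^N$ are compared letter by letter,
and their \textit{height} is $\haut(a)=a_1+\cdots+a_N$. Fix integers
$m\geq 0$, $N\geq 1$ and $y\geq 0$ with $my\leq N$. Let $P_{m,N,y}$ be
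the poset of words $a\in\NN^N$ such that
\begin{equation}\label{eq:def}
  \haut(a)\leq y
  \quad\text{and}\quad
  m(a_1+\cdots+a_j)<j \quad\text{for } 1\leq j\leq N.
\end{equation}
This is a lower ideal of $\NN^N$, graded by height.

For $m\geq 1$, this is the poset $\po^F_{m,x,y}$ of~\cite{Cha25} with
$x=N+1$. (The only case left out is the singleton $\po^F_{m,1,0}$,
whose two invariants are $1$.) For $m=0$, the second condition
in~\eqref{eq:def} always holds, and one gets the poset
$\po^{\TB}_{N,y}$ of~\cite{Cha25}.

For a power series $f=\sum_{j\geq 0}f_jz^j$ over a commutative
$\QQ$-algebra and a finite subset $P$ of $\NN^N$, define the
\textit{total weight}
\begin{equation*}
  \langle P,f\rangle=\sum_{a\in P}f_{a_1}f_{a_2}\cdots f_{a_N}.
\end{equation*}
As usual, $[z^\ell]$ extracts the coefficient of $z^\ell$.

Let us recall the cycle lemma, with a proof. In a cyclic sequence of
$N$ integers, a position is \textit{good} if the $N$ partial sums
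starting from this position are all positive.

\begin{lemma}\label{lem:cycle}
  A cyclic sequence of integers at most $1$, with sum $s\geq 0$, has
  exactly $s$ good positions.
\end{lemma}
\begin{proof}
  This is clear if $s=0$ or if all entries are $1$. Otherwise, some
  entry $1$ is followed by an entry $c\leq 0$, and the position of $c$
  is not good. Replace this $1$ by $1+c$ and delete $c$. For each
  remaining position, the effect is to delete one partial sum, which
  was at least as large as the next one. So neither $s$ nor the number
  of good positions has changed, and we conclude by induction on the
  length.
\end{proof}

\begin{proposition}\label{prop:main}
  For every power series $f$,
  \begin{equation}\label{eq:main}
    \langle P_{m,N,y},f\rangle
    =\sum_{\ell=0}^{y}\frac{N-m\ell}{N}\,[z^\ell]\,f^N.
  \end{equation}
\end{proposition}
\begin{proof}
  The words in $\NN^N$ of height $\ell\leq y$ have total weight
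  $[z^\ell]f^N$. For such a word $a$, the sequence ${(1-ma_i)}_i$ has
  sum $N-m\ell\geq 0$, so $N-m\ell$ of its $N$ positions are good.
  By~\eqref{eq:def}, the good positions are those at which one can
  start reading $a$ cyclically and obtain an element of $P_{m,N,y}$.
  Since rotation preserves the weight, the elements of $P_{m,N,y}$ of
  height $\ell$ carry the fraction $(N-m\ell)/N$ of the total.
\end{proof}

Our running example is $P_{1,4,3}$, which has $14$ elements. For
$f_0=1$, its total weight is
$1+3f_1+(2f_2+3f_1^2)+(f_3+3f_1f_2+f_1^3)$.

\section{Invariants}\label{sec:invariants}

Let $P$ be a finite graded poset with rank function $\haut$ and Möbius
function $\mu$. For integers $u\geq 2$, its \textit{Zeta polynomial}
$Z_P(u)$ counts the chains $e_1\leq\cdots\leq e_{u-1}$. Its
\textit{$M$-triangle} is
\begin{equation*}
  M_P(X,Y)=\sum_{a\leq b}\mu(a,b)X^{\haut(a)}Y^{\haut(b)}.
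\end{equation*}

\begin{lemma}\label{lem:weights}
  If $P$ is a finite lower ideal of $\NN^N$, then
  \begin{equation*}
    Z_P(u)=\bigl\langle P,{(1-z)}^{1-u}\bigr\rangle
    \quad\text{and}\quad
    M_P(X,Y)=\Bigl\langle P,\frac{1-Yz}{1-XYz}\Bigr\rangle.
  \end{equation*}
\end{lemma}
\begin{proof}
  Sort the chains, and the pairs $a\leq b$, by their top element $b$.
  The interval $[0,b]$ is the product of the total orders $[0,b_i]$,
  so in both cases the contribution of $b$ is a product over its
  letters. For chains, a letter $j$ contributes the number of ways to
  write $j$ as an ordered sum of $u-1$ nonnegative increments, which
  is $[z^j]{(1-z)}^{1-u}$. For the $M$-triangle, it contributes $1$ if
  $j=0$ and $(X^j-X^{j-1})Y^j$ otherwise, which is
  $[z^j]\,(1-Yz)/(1-XYz)$.
\end{proof}

\subsection{Zeta polynomial}

\begin{theorem}\label{thm:zeta}
  With $q=u-1$, the Zeta polynomial of $P_{m,N,y}$ is
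  \begin{equation}\label{eq:zeta}
    \frac{(N-my)q+1}{Nq+1}\binom{Nq+y}{y}.
  \end{equation}
\end{theorem}
\begin{proof}
  For $f={(1-z)}^{-q}$, the term of index $\ell$ in~\eqref{eq:main} is
  \begin{equation*}
    \frac{N-m\ell}{N}\binom{Nq+\ell-1}{\ell}
    =\binom{Nq+\ell-1}{\ell}-mq\binom{Nq+\ell-1}{\ell-1}.
  \end{equation*}
  By Pascal's rule, these terms add up to
  $\binom{Nq+y}{y}-mq\binom{Nq+y}{y-1}$. This is~\eqref{eq:zeta},
  because $\binom{Nq+y}{y-1}=\frac{y}{Nq+1}\binom{Nq+y}{y}$.
\end{proof}

With $N=x-1$, formula~\eqref{eq:zeta} reads
\begin{equation*}
  \frac{(x-my-1)(u-1)+1}{y!}\prod_{j=2}^{y}\bigl((x-1)(u-1)+j\bigr),
\end{equation*}
which is Chapoton's theorem for $\po^F_{m,x,y}$. Here, as
in~\cite{Cha25}, a product $\prod_{j=2}^{0}\alpha_j$ means
$1/\alpha_1$. With $m=0$, it reads $\binom{N(u-1)+y}{y}$, which is his
theorem for $\po^{\TB}_{N,y}$.

\subsection{$M$-triangle}

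\begin{theorem}\label{thm:M}
  The $M$-triangle of $P_{m,N,y}$ is
  \begin{equation*}
    \sum_{0\leq k\leq\ell\leq y}\frac{N-m\ell}{N}
    \binom{N+k-1}{k}\binom{N}{\ell-k}{(-X)}^k{(-Y)}^\ell.
  \end{equation*}
\end{theorem}
\begin{proof}
  In~\eqref{eq:main}, expand $f^N={(1-XYz)}^{-N}{(1-Yz)}^N$ by the
  binomial theorem, taking $z^k$ from the first factor and
  $z^{\ell-k}$ from the second.
\end{proof}

With $N=x-1$, the coefficient of ${(-X)}^k{(-Y)}^\ell$ equals
$\frac{1}{\ell!}\binom{\ell}{k}(x-1-m\ell)\prod_{r=2}^{\ell}(x-r+k)$,
which is the expression given in~\cite{Cha25} for $\po^F_{m,x,y}$. The
expression given there for $\po^{\TB}_{N,y}$ is the case $m=0$.

\section{Transmutation in types $\TA$ and $\TB$}\label{sec:transmutation}

The \textit{transmutation} of an $M$-triangle is
\begin{equation*}
  \overline{M}(X,Y)=M\left(\frac{1-Y}{1-XY},\,1-XY\right).
\end{equation*}
In other words, one replaces $XY$ by $1-Y$ and $Y$ by $1-XY$. Two
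graded posets $P$ and $L$ are transmuted partners if $Z_P=Z_L$ and
$\overline{M}_P=M_L$.

Let $n\geq 1$. The arbor of type $\TA_n$ is a path of $n$ singletons
rooted at one end. Its poset consists of the words $b\in\NN^n$ with
$b_1+\cdots+b_j\leq j$ for all $j$. Writing a letter $0$ in front
identifies it with $P_{1,n+1,n}$. The arbor of type $\TB_n$ is a single
vertex with $n$ elements, and its poset is $P_{0,n,n}$. To treat both
at once, we set in this section
\begin{equation*}
  m=1 \text{ in type } \TA,\qquad m=0 \text{ in type } \TB,\qquad
  N=n+m,\qquad P=P_{m,N,n}.
\end{equation*}

Let $\NC$ be the lattice of noncrossing partitions of the same type,
ordered by refinement. These are the noncrossing partitions of $n+1$
points on a circle in type $\TA_n$, and the centrally symmetric ones
of $2n$ points in type $\TB_n$. This lattice is graded of rank $n$.

\begin{theorem}\label{thm:partners}
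  The posets $P$ and $\NC$ are transmuted partners. More precisely,
  \begin{align}
    Z_P(u)=Z_{\NC}(u)&=\frac{1}{N^m}\binom{Nu}{n},\label{eq:commonZ}\\
    \overline{M}_P=M_{\NC}
      &=\frac{1}{N^m}\,[w^n]
        {\left(\frac{(1+XYw)(1+w)}{1+Yw}\right)}^{N}.\label{eq:commonM}
  \end{align}
\end{theorem}

The proof takes the next two subsections, one for each poset.

\subsection{Arbors}

For $m\in\{0,1\}$ and $\ell\leq n$, the factor $(N-m\ell)/N$ is the
coefficient of $z^{n-\ell}$ in $N^{-m}{(1-z)}^{-m-1}$.
So~\eqref{eq:main} becomes
\begin{equation*}
  \langle P,f\rangle=\frac{1}{N^m}\,[z^n]\,\frac{f^N}{{(1-z)}^{m+1}}.
\end{equation*}
Now put $z=w/(1+w)$. Every power series $G$ satisfies
\begin{equation*}
  [z^n]\,G(z)=[w^n]\,{(1+w)}^{n-1}\,G\Bigl(\frac{w}{1+w}\Bigr).
\end{equation*}
Indeed, for $G=z^k$ the right-hand side is
$[w^{n-k}]{(1+w)}^{n-k-1}$, which is $1$ if $k=n$ and $0$ otherwise.
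As $1/(1-z)=1+w$ and $n+m=N$, we obtain
\begin{equation}\label{eq:euler}
  \langle P,f\rangle
  =\frac{1}{N^m}\,[w^n]\,{(1+w)}^N f\Bigl(\frac{w}{1+w}\Bigr)^{N}.
\end{equation}

By Lemma~\ref{lem:weights}, $Z_P$ and $\overline{M}_P$ are the total
weights of $P$ for the two series
\begin{equation}\label{eq:two}
  {(1-z)}^{1-u}={(1+w)}^{u-1}
  \quad\text{and}\quad
  \frac{1-(1-XY)z}{1-(1-Y)z}=\frac{1+XYw}{1+Yw}.
\end{equation}
Inserting them in~\eqref{eq:euler} gives~\eqref{eq:commonZ}
and~\eqref{eq:commonM} for $P$.

\subsection{Noncrossing partitions}\label{subsec:nc}

We quote the following result of Edelman~\cite[Theorem 4.2]{Ede80} in
type $\TA$ and Reiner~\cite[Proposition 7]{Rei97} in type $\TB$; see
also~\cite[\S 1]{Kim}. Let $s_0,\ldots,s_{r+1}$ be nonnegative
integers with sum $n$. The number of chains
$\pi_0\leq\cdots\leq\pi_r$ in $\NC$ with $\haut(\pi_i)=s_0+\cdots+s_i$
for $0\leq i\leq r$ is
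\begin{equation}\label{eq:edelman}
  \frac{1}{N^m}\binom{N}{s_0}\binom{N}{s_1}\cdots\binom{N}{s_{r+1}}.
\end{equation}

Let $\zeta$ be the zeta function in the incidence algebra of $\NC$.
For $r\geq 0$, the number $\zeta^r(a,b)$ counts the chains
$a=\pi_0\leq\cdots\leq\pi_r=b$. Multiplying~\eqref{eq:edelman} by
${(XY)}^{s_0}Y^{s_1+\cdots+s_r}$ and summing, we get
\begin{equation}\label{eq:chains}
  \sum_{a\leq b}\zeta^r(a,b)X^{\haut(a)}Y^{\haut(b)}
  =\frac{1}{N^m}\,[w^n]\,{(1+XYw)}^N{(1+Yw)}^{rN}{(1+w)}^N.
\end{equation}
Taking $X=Y=1$ and $r=u-2$ gives~\eqref{eq:commonZ} for $\NC$.

Since ${(\zeta-1)}^{n+1}=0$, one has
$\zeta^r=\sum_{j=0}^{n}\binom{r}{j}{(\zeta-1)}^j$ for all integers $r$.
Both sides of~\eqref{eq:chains} are therefore polynomials in $r$, and
the equality also holds at $r=-1$. As $\zeta^{-1}=\mu$, this
gives~\eqref{eq:commonM} for $\NC$, and Theorem~\ref{thm:partners} is
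proved.\qed

\smallskip

The running example is of type $\TA_3$, with Zeta polynomial
$\frac14\binom{4u}{3}$. Theorem~\ref{thm:M} and
formula~\eqref{eq:commonM} give
\begin{equation*}
  M_P=\left(\begin{array}{rrrr}
    -1 & 6 & -10 & 5\\ 3 & -8 & 5 & \\ -3 & 3 & & \\ 1 & & &
  \end{array}\right)
  \quad\text{and}\quad
  M_{\NC}=\left(\begin{array}{rrrr}
    -5 & 10 & -6 & 1\\ 10 & -16 & 6 & \\ -6 & 6 & & \\ 1 & & &
  \end{array}\right),
\end{equation*}
where powers of $X$ increase to the right and powers of $Y$ upwards.

The $h$-vector of the arbor counts words by their number of non-zero
letters, so it is the total weight for $1+Xz/(1-z)=1+Xw$.
By~\eqref{eq:euler}, it equals
$N^{-m}\sum_j\binom{N}{j}\binom{N}{n-j}X^j$, which is the rank
generating polynomial of $\NC$ by~\eqref{eq:edelman} with $r=0$.

\section{Divisible noncrossing partitions}\label{sec:fuss}

The same argument finds partners for posets of higher slope. Keep $m$,
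$n$, $N$ and $P$ as in Section~\ref{sec:transmutation}, and let
$d\geq 1$. Consider the noncrossing partitions of $d(n+1)$ points in
type $\TA$, or the centrally symmetric ones of $2dn$ points in type
$\TB$, with all block sizes divisible by $d$. Let $\NC^{(d)}$ be this
set ordered by \textit{reverse} refinement. It is graded of rank $n$,
and its chains are counted by
\begin{equation}\label{eq:divisible}
  \frac{1}{N^m}\binom{dN}{s_0}\cdots\binom{dN}{s_r}\binom{N}{s_{r+1}}
\end{equation}
in place of~\eqref{eq:edelman}, according to~\cite[Theorem 4.2]{Ede80}
and~\cite[Theorem 4.5.7]{Arm09}.

\begin{proposition}
  The posets $P_{dm,dN,n}$ and $\NC^{(d)}$ are transmuted partners.
\end{proposition}
\begin{proof}
  By~\eqref{eq:main}, one has
  $\langle P_{dm,dN,n},f\rangle=\langle P,f^d\rangle$.
  By~\eqref{eq:euler} and~\eqref{eq:two}, the Zeta polynomial and the
  transmuted $M$-triangle of $P_{dm,dN,n}$ are then
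  \begin{equation*}
    \frac{1}{N^m}\binom{dN(u-1)+N}{n}
    \quad\text{and}\quad
    \frac{1}{N^m}\,[w^n]{\left(\frac{1+XYw}{1+Yw}\right)}^{dN}{(1+w)}^N.
  \end{equation*}
  By~\eqref{eq:divisible}, formula~\eqref{eq:chains} holds for
  $\NC^{(d)}$ with exponents $dN$, $rdN$, $N$ in place of $N$, $rN$,
  $N$. The two specializations of Section~\ref{subsec:nc} give the
  same two expressions.
\end{proof}

\end{document}
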